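\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\limone}{{\lim}^{1}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[From Spheres to Finite-Dimensional Complexes]
{From Spheres to Finite-Dimensional Complexes by Coning Off Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Strom: for a CW complex $X$ of
finite type, the condition $\map_*(X,K)\sim *$ passes from the
high-dimensional spheres $S^{nk+1}$ to all simply-connected
finite-dimensional complexes $K$, and to all finite-dimensional
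complexes when $\pi_1(X)$ has no nontrivial perfect quotient.
Attaching cones to the codimension-one skeleton of $K$ raises its
connectivity without raising its dimension. This reduces the theorem
to wedges of spheres of a single dimension, where Hilton's theorem
applies.
\end{abstract}

\maketitle

\section*{Introduction}

The Sullivan conjecture, a theorem of Miller \cite{Miller}, says that
the pointed mapping space $\map_*(B\ZZ/p,K)$ is weakly contractible
whenever $K$ is a finite-dimensional CW complex. The case in which $K$
is an odd sphere is considerably easier \cite{MillerMP}. Strom
\cite{Strom} discovered that this case implies all the others, for
reasons that have very little to do with $B\ZZ/p$. The purpose of this
paper is to give a simpler proof of his result.

\begin{thm}[Strom]
\label{thm:main}
For a CW complex $X$ of finite type, these two conditions are
equivalent:
\begin{enumerate}
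\item
there is a $k\geq 1$ such that $\map_*(X,S^n)\sim *$ whenever
$n\equiv 1 \pmod k$ and $n$ is large enough;
\item
$\map_*(X,K)\sim *$ whenever $K$ is a simply-connected
finite-dimensional CW complex.
\end{enumerate}
If they hold, and every perfect quotient of $\pi_1(X)$ is trivial, then
$\map_*(X,K)\sim *$ for every finite-dimensional CW complex $K$.
\end{thm}

The proof in \cite{Strom}, which builds on \cite{Strom03,Strom11},
goes by induction on cone length. It maps $K$ onto the wedge formed by
its top cells and studies the homotopy fiber. That fiber is generally
infinite-dimensional, and it is identified only after suspension, so
the induction has to carry large collections of spaces along. This is
managed by three closure theorems for resolving classes. A separate
argument, using phantom maps and rationalization, then deals with
wedges of spheres that are not of finite type.

We fix the dimension $d$ and induct downward on \textit{connectivity}
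instead. If $K$ is $c$-connected, with $1\leq c\leq d-2$, then
attaching one or more cones to its $(d-1)$-skeleton produces a
$(c+1)$-connected complex, still of dimension at most $d$. The
obstructions to contracting a map into $K$ are maps into these new
complexes. The induction therefore never leaves the class of complexes
of dimension at most $d$, and it stops at the wedges of $d$-spheres.
There is no homotopy fiber to identify, and finite and infinite wedges
can be treated together.

Section \ref{sec:prelim} states the three classical results that we
quote: Milnor's exact sequence, Hilton's theorem and the
Blakers--Massey theorem for cubes. All three are also used in
\cite{Strom}. Section \ref{sec:cones} describes the obstructions, and
Section \ref{sec:proof} proves Theorem \ref{thm:main}. We close with a
comparison of the two proofs and a few by-products.

\medskip

\paragraph{\bf Acknowledgement}
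No result of \cite{Strom03,Strom11,Strom} is assumed here, but several
ideas are borrowed. The case $A=K$ of Lemma \ref{lem:limit} is the
resolution of a space by wedges of its suspension, due to Barratt and
to Hopkins \cite{Hopkins}. It is used in \cite[Thm.~8]{Strom}, and the
general case has the same proof; our contribution is the choice of a
skeleton for $A$ and the induction that results. Lemma \ref{lem:wedge}
adapts the uniformity argument of \cite[Prop.~6]{Strom}, and the
covering space argument at the end of Section \ref{sec:proof} is
Strom's.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We work with pointed compactly generated spaces, and $\sim$ denotes
weak equivalence. The basepoint of a CW complex is a vertex and lies in
all the subcomplexes we consider. Cones and suspensions are reduced,
and $[Z,Y]$ is the set of pointed homotopy classes. Thus
$\map_*(Z,Y)\sim *$ if and only if $[\s^tZ,Y]=*$ for all $t\geq 0$.
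We write $X_j$ for the $j$-skeleton of $X$, and say that $X$ has
\term{finite type} if each $X_j$ is a finite complex. A wedge of
spheres may have any number of summands, including none.

\subsection{Towers}

For a tower of fibrations $Y_{(1)}\gets Y_{(2)}\gets\cdots$ and
$t\geq 0$, Milnor's sequence
\[
*\to \limone_m\,\pi_{t+1}(Y_{(m)})
\longrightarrow \pi_t({\lim}_m Y_{(m)})
\longrightarrow {\lim}_m\,\pi_t(Y_{(m)})\to *
\]
is exact \cite[IX.3.1]{BK}; it is a sequence of groups if $t\geq 1$.
When $X$ is a CW complex, the tower $\{\map_*(X_j,Y)\}$ gives
\begin{equation}
\tag{M}
\label{eq:milnor}
*\to \limone_j\,[\s^{t+1}X_j,Y]
\longrightarrow [\s^tX,Y]
\longrightarrow {\lim}_j\,[\s^tX_j,Y]\to * .
\end{equation}

A tower of abelian groups $G_0\gets G_1\gets\cdots$ is
\term{pro-trivial} if for each $j$ there is an $l\geq j$ such that
$G_l\to G_j$ is zero. Both $\lim$ and $\limone$ vanish on such a tower.
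The converse for countable groups is essentially due to Gray
\cite{Gray}; we include the argument.

\begin{lem}
\label{lem:tower}
A tower of countable abelian groups with $\lim G_j=0$ and
$\limone G_j=0$ is pro-trivial.
\end{lem}

\begin{proof}
Fix $j$ and put $I_l=\im(G_l\to G_j)$ for $l\geq j$. Since $\limone$ is
right exact, $\limone_l\, I_l=0$, and so $G_j\to{\lim}_l\,G_j/I_l$ is
onto. This limit would be uncountable if $I_{l+1}\neq I_l$ for
infinitely many $l$. Hence $I_l$ is a fixed subgroup $G_j'$ for all
large $l$. The maps $G'_{j+1}\to G'_j$ are onto, so every element of
$G'_j$ is a coordinate of an element of $\lim G_j=0$. Thus $G'_j=0$.
\end{proof}

\subsection{Wedges and Cubes}

We need only the following part of Hilton's theorem; see \cite{Hilton}
or \cite[\S XI.6]{Whitehead}.

\begin{thm}[Hilton]
\label{thm:hilton}
If $V$ is a finite wedge of $d$-spheres, $d\geq 2$, then
$\om V\sim\prod_\alpha\om S^{n_\alpha}$, where every $n_\alpha$ belongs
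to the set
\[
N(d)=\{\,w(d-1)+1\mid w=1,2,3,\ldots\,\}.
\]
\end{thm}

Recall that a map is \term{$n$-connected} if it is bijective on $\pi_i$
for $i<n$ and surjective on $\pi_n$. The Blakers--Massey theorem for
cubes goes back to Barratt and Whitehead \cite{BW}. The version below
is contained in \cite[Thm.~2.3]{Goodwillie}; see also \cite{Munson}.

\begin{thm}[Blakers--Massey for cubes]
\label{thm:BM}
Let $B_1,\ldots,B_m$ be CW complexes containing $K$ as a subcomplex,
with $K\hookrightarrow B_s$ being $k_s$-connected. For nonempty
$S\subseteq\{1,\ldots,m\}$, let $K(S)$ be the result of gluing the
$B_s$ with $s\in S$ together along $K$. Then the natural map
\[
K\longrightarrow\holim_{\emptyset\neq S\subseteq\{1,\ldots,m\}}K(S)
\]
is $(1-m+\sum k_s)$-connected.
\end{thm}

We use the standard model for this homotopy limit. Let $\Delta^S$ be
the simplex with vertex set $S$. A point of the homotopy limit is a
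\term{compatible family} of unpointed maps
$\omega_S:\Delta^S\to K(S)$, meaning that
$\omega_S|_{\Delta^T}=\omega_T$ for $\emptyset\neq T\subseteq S$. The
natural map sends a point of $K$ to the family of constant maps at that
point.

\section{Coning Off a Subcomplex}
\label{sec:cones}

Throughout this section, $K$ is a simply-connected CW complex and $A$
is a simply-connected subcomplex.

\subsection{The Construction}

For a nonempty finite set $S$ of positive integers, let $K(S)$ be
obtained from $K$ by attaching one cone on $A$ for each element of $S$.
If $S$ has $r+1$ elements, then collapsing one of the cones gives a
homotopy equivalence
\begin{equation}
\tag{C}
\label{eq:collapse}
K(S)\simeq (K/A)\vee{\textstyle\bigvee_1^r}\,\s A .
\end{equation}
Let $L$ be the space of compatible families
$\omega_S:\Delta^S\to K(S)$, indexed by all such sets $S$.

\begin{lem}
\label{lem:limit}
The inclusion $K\to L$ of the constant families is a weak equivalence.
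\end{lem}

\begin{proof}
We have $L=\lim L_{(m)}$, where $L_{(m)}$ is the space of compatible
families indexed by the nonempty subsets of $\{1,\ldots,m\}$. One
passes from $L_{(m)}$ to $L_{(m+1)}$ by adding the missing coordinates
$\omega_S$ one at a time, in order of the size of $S$. Each step is a
pullback of the restriction fibration
$\map(\Delta^S,K(S))\to\map(\partial\Delta^S,K(S))$, so
$L_{(m+1)}\to L_{(m)}$ is a fibration.

Because $A$ is simply-connected, $A\hookrightarrow CA$ is
$2$-connected, and hence so is its pushout
$K\hookrightarrow K\cup CA$. By Theorem \ref{thm:BM}, the map
$K\to L_{(m)}$ is $(m+1)$-connected. Each tower $\{\pi_t(L_{(m)})\}$ is
therefore eventually constant with value $\pi_t(K)$, and the lemma
follows from Milnor's sequence.
\end{proof}

\subsection{A Vanishing Criterion}

A nullhomotopy in $L$ can be built one simplex at a time.

\begin{prop}
\label{prop:criterion}
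Let $Z$ be a CW complex such that
\[
\bigl[\,\s^rZ,\ (K/A)\vee{\textstyle\bigvee_1^r}\,\s A\,\bigr]=*
\qquad\text{for all } r\geq 0 .
\]
Then $[Z,K]=*$.
\end{prop}

\begin{proof}
Given $f:Z\to K$, we construct maps
\[
h_S:\Delta^S\times[0,1]\longrightarrow\map_*(Z,K(S))
\]
that are constant at $f$ on $\Delta^S\times 0$, constant at $*$ on
$\Delta^S\times 1$, and equal to $h_T$ on $\Delta^T\times[0,1]$ for
$\emptyset\neq T\subsetneq S$. Suppose that $S$ has $r+1$ elements and
that this has been done for all smaller sets. The conditions prescribe
$h_S$ exactly on the boundary of the $(r+1)$-ball
$\Delta^S\times[0,1]$, and they send part of that boundary to the
basepoint. The obstruction to extending over the ball thus lies in
\[
\pi_r(\map_*(Z,K(S)))=[\s^rZ,K(S)],
\]
which is trivial by \eqref{eq:collapse} and the hypothesis.

Together, the $h_S$ are adjoint to a pointed nullhomotopy of the
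composite $Z\xrightarrow{f}K\to L$. Since $Z$ is a CW complex, Lemma
\ref{lem:limit} gives $f\simeq *$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We use Proposition \ref{prop:criterion} with two choices of $A$: a
skeleton of $K$, and $K$ itself.

\begin{cor}
\label{cor:reduce}
Let $Z$ be a CW complex.
\begin{enumerate}[(a)]
\item
Let $d\geq 2$. If $\map_*(Z,W)\sim *$ for every wedge $W$ of
$d$-spheres, then $\map_*(Z,K)\sim *$ for every simply-connected CW
complex $K$ of dimension at most $d$.
\item
If $\s Z$ satisfies condition (2) of Theorem \ref{thm:main}, then so
does $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
We prove (a) for $c$-connected $K$ by downward induction on $c$, from
$c=d-1$ to $c=1$. If $c=d-1$, then the reduced homology of $K$ is
concentrated in degree $d$, where it is free because $\dim K\leq d$. By
the theorems of Hurewicz and Whitehead, $K$ is homotopy equivalent to a
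wedge of $d$-spheres, and the hypothesis applies.

If $1\leq c\leq d-2$, let $A=K_{d-1}$. Since $\pi_i(A)\cong\pi_i(K)$
for $i\leq d-2$, the complex $A$ is $c$-connected, and in particular
simply-connected. Moreover $K/A$ is a wedge of $d$-spheres. Therefore
each of the complexes
\[
(K/A)\vee{\textstyle\bigvee_1^r}\,\s A
\]
is $(c+1)$-connected and has dimension at most $d$. By the inductive
hypothesis, Proposition \ref{prop:criterion} applies to $\s^tZ$ for
every $t\geq 0$, and gives $[\s^tZ,K]=*$.

For (b), let $K$ be simply-connected and finite-dimensional. We are
given that $[\s^tZ,K]=*$ for $t\geq 1$. To see that $[Z,K]=*$, take
$A=K$ in Proposition \ref{prop:criterion}. Its hypothesis holds for
$r=0$ because the target is a point, and for $r\geq 1$ because
$\bigvee_1^r\s K$ is simply-connected and finite-dimensional.
\end{proof}

It remains to treat wedges of spheres. This is the only step in which
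the finite type hypothesis is used.

\begin{lem}
\label{lem:wedge}
Let $X$ be a CW complex of finite type and let $d\geq 2$. If
$\map_*(X,S^n)\sim *$ for all $n\in N(d)$, then
$\map_*(\s^2X,W)\sim *$ for every wedge $W$ of $d$-spheres.
\end{lem}

\begin{proof}
Fix $t\geq 2$. For $n\in N(d)$, the groups in the tower
$\{[\s^tX_j,S^n]\}_j$ are abelian, and they are countable because $X_j$
is finite. By \eqref{eq:milnor}, the $\lim$ of this tower is a quotient
of $[\s^tX,S^n]=0$ and its $\limone$ is a subgroup of
$[\s^{t-1}X,S^n]=0$. So it is pro-trivial, by Lemma \ref{lem:tower}.

Now fix $j$ as well. Since $[\s^tX_j,S^n]=0$ for $n>t+j$, only finitely
many $n$ impose any condition, and there is a single $l\geq j$ for
which the restriction
\[
\rho_Y:[\s^tX_l,Y]\longrightarrow[\s^tX_j,Y]
\]
is zero for all $Y=S^n$ with $n\in N(d)$. If $V$ is a finite wedge of
$d$-spheres, then Theorem \ref{thm:hilton} identifies $\rho_V$ with a
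product of these maps, so $\rho_V=0$. Every map from the compact space
$\s^tX_l$ to $W$ lands in a finite subwedge, so $\rho_W=0$ too.

We have shown that $\{[\s^tX_j,W]\}_j$ is pro-trivial for every
$t\geq 2$. By \eqref{eq:milnor}, $[\s^tX,W]=0$ for every $t\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Assume (1), and let $K$ be simply-connected
and finite-dimensional. Choose $d\geq\max(2,\dim K)$ with
$d\equiv 1\pmod k$, so large that (1) applies to all $n\geq d$ in this
congruence class. These include all $n\in N(d)$, so Lemma
\ref{lem:wedge} and Corollary \ref{cor:reduce}(a) give
$\map_*(\s^2X,K)\sim *$. Since $K$ was arbitrary, $\s^2X$ satisfies
(2). Two applications of Corollary \ref{cor:reduce}(b) show that $X$
does.

For the last assertion, note first that $X$ is connected: otherwise
$S^0$ would be a retract of $X$, and $S^2$ a retract of
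$\map_*(X,S^2)$. Let $K$ be any finite-dimensional CW complex, which we
may now take to be connected, and let $f:\s^tX\to K$ with $t\geq 0$.
Let $\widetilde K\to K$ be the connected covering whose fundamental
group is $G=f_*(\pi_1(\s^tX))$. Then $f$ lifts to a map
$g:\s^tX\to\widetilde K$, and
\[
g_*:H_1(\s^tX)\longrightarrow H_1(\widetilde K)=G/[G,G]
\]
is onto. But $\s\widetilde K$ is simply-connected and
finite-dimensional, so $\s g\simeq *$ by (2), and hence $g_*=0$. Thus
$G$ is perfect. It is a quotient of $\pi_1(\s^tX)$, which is $\pi_1(X)$
if $t=0$ and is trivial otherwise, so $G=1$. Now (2) applies to
$\widetilde K$ itself, so $g\simeq *$ and $f\simeq *$.
\end{proof}

\section{Discussion}

\subsection{Comparison with Earlier Proofs}

Of the three closure theorems in \cite[\S 2]{Strom}, only the one on
suspensions has a counterpart here, namely Lemma \ref{lem:limit}. The
theorems on wedges and on cofibrations are not needed. With them go
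Dwyer's tower, the identification of the fibers of two kinds of
collapse map, the James splitting and the induction on cone length.

The treatment of infinite wedges is also shorter. In \cite{Strom} one
shows that the maps in question are phantom, that $X$ is rationally
trivial, and that rational triviality rules out essential phantom maps
into countable wedges of spheres. Lemma \ref{lem:wedge} draws
pro-triviality directly from the hypothesis on spheres, which disposes
of $\lim$ and $\limone$ together. On the other hand, the theory in
\cite{Strom} reaches certain infinite-dimensional targets that lie
outside Theorem \ref{thm:main}, and we have not considered these.

For the Sullivan conjecture itself there are other routes. Most
recently, Burklund and Subramanian \cite{BS} have deduced its nilpotent
case from the Segal conjecture. That input is particular to $B\ZZ/p$,
whereas Theorem \ref{thm:main} concerns an arbitrary $X$ of finite
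type.

\subsection{Some By-Products}

If $K$ is finite, the induction in Corollary \ref{cor:reduce} involves
only finite complexes and finite wedges. Theorem \ref{thm:hilton} can
then replace Lemma \ref{lem:wedge}. So condition (1) implies
$\map_*(X,K)\sim *$ for every simply-connected finite complex $K$ even
when $X$ is not of finite type; compare \cite{Strom03}.

Lemma \ref{lem:limit} and the same induction show that every
simply-connected complex of dimension at most $d$ can be obtained from
wedges of $d$-spheres in at most $d-2$ rounds of homotopy limits. In
the language of \cite{Strom}, it lies in every resolving class that
contains those wedges; closure under extensions by fibrations is not
required. A related description comes from manifold calculus. Under
codimension hypotheses, Tillmann and Weiss \cite{TW} and Tillmann
\cite{Tillmann} express the complement of a submanifold or polyhedron
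as a homotopy limit of complements of finite sets, and in Euclidean
space the latter are wedges of spheres of one dimension.

\end{document}
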